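# Improving the Betweenness Centrality of a Node: Short Proofs and a Tight Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A node of a directed network can attract more shortest paths by acquiring new incoming links. Given a budget of $k$ links, it may aim at a high betweenness score (Maximum Betweenness Improvement, MBI) or at a high position in the betweenness ranking (Maximum Ranking Improvement, MRI). Bergamini et al. proved that the greedy algorithm approximates MBI within $1-\frac1e$ and that, unless $P=NP$, no polynomial-time algorithm achieves a factor above $1-\frac1{2e}$ for MBI or any constant factor for MRI. We give simpler proofs of all three statements. Both hardness results follow from one construction and one counting identity, and the bound for MBI improves to the optimal $1-\frac1e$. The greedy guarantee follows by breaking ties between paths at random, which turns betweenness into a coverage function.

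## 1 Introduction

Centrality measures assign to each node of a network a score that reflects its importance. *Betweenness centrality* credits a node, for every pair of other nodes, with the fraction of their shortest paths on which it lies. When traffic or information travels along shortest paths, a node may profit from a high score, and so it has a reason to create new links.

Bergamini, Crescenzi, D'Angelo, Meyerhenke, Severini, and Velaj [1] asked how a node $v$ of a directed graph should choose $k$ new incoming arcs. In MBI the aim is to maximize the resulting betweenness of $v$. In MRI it is to maximize the number of positions that $v$ gains in the ranking. Their main theoretical result describes the approximability of these problems and has three parts: hardness for MBI, hardness for MRI, and a greedy approximation for MBI.

Each part has its own argument in [1]. The first is an L-reduction from maximum coverage, with an exchange argument that puts solutions into a normal form. The second uses another graph, built from exact cover by 3-sets, and normalizes solutions by seven rewriting rules. The third proves monotonicity and submodularity by two case analyses on how distances change, ending with an inequality between ratios of path counts.

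**Our contribution.** We prove all three parts, without normalizing solutions or tracking changes in distances.

(i) Unless $P=NP$, MBI has no polynomial-time approximation within a constant factor greater than $1-\frac1e$ (Section 4). This implies the bound $1-\frac1{2e}$ of [1] and closes the gap to the greedy algorithm.

(ii) Unless $P=NP$, MRI has no polynomial-time approximation within any positive factor (Section 4). The construction is the same as for (i). We place a rival of $v$ immediately after $v$, so that nearly all terms cancel when their scores are compared.

(iii) The objective of MBI is monotone and submodular, so the greedy algorithm is a $(1-\frac1e)$-approximation (Section 5). We fix one random order of the paths, after which each term of the objective is either constant or tests whether the solution meets a fixed set of arcs.

As in [1], the starting point for (i) is Feige's theorem on maximum coverage. Part (ii) needs only the $NP$-hardness of set cover, and the guarantee in (iii) is proved from the definitions. We do not revisit the dynamic algorithm or the experiments of [1].

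## 2 Related work

**Centrality improvement.** The closest work is [1]. Our graph $G_0$ in Section 4 is the one used there for MBI. What we add is an extension of it that also handles MRI, and the identity that analyzes both.

D'Angelo, Olsen, and Severini [4] prove a $1-\frac1e$ hardness bound for improving *coverage* centrality in undirected graphs. They use the standard device of replicating the elements of the coverage instance, and we borrow it. For directed betweenness, their summary of known bounds lists $1-\frac1{2e}$, and we know of no later improvement.

Medya et al. [11] obtain a $1-\frac1e$ hardness bound for a group version in which the input also specifies the admissible edges and the node pairs that count. They prove submodularity of coverage centrality under the restriction that a pair is covered by at most one new edge. Hoffmann, Molter, and Sorge [7] show that betweenness improvement is W[2]-hard with respect to $k$, even on directed acyclic graphs.

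**Coverage and randomization.** Fink and Spoerhase [6] simplify the greedy analysis for *group* betweenness by treating shortest paths as weighted elements to be covered. Mahmoody, Tsourakakis, and Upfal [10] use a sampling form of the same view. In both papers the graph is fixed. In MBI the set of shortest paths, and hence the weight of each path, depends on the solution.

We remove this dependence by sampling from all these sets of paths with a single random order, the idea behind min-wise hashing [3]. Proving submodularity by fixing all random choices in advance is familiar from the work of Kempe, Kleinberg, and Tardos on influence maximization [9].

## 3 Notation and problem statement

Let $G=(V,E)$ be a directed graph. All paths are simple. We write $\sigma_{st}$ for the number of shortest paths from $s$ to $t$, and $\sigma_{stu}$ for the number of those that contain $u$. The *betweenness* and the *ranking* of a node $u$ are

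$$
b_u=\sum_{\substack{s,t\in V\setminus\{u\}\\ s\ne t}}\frac{\sigma_{stu}}{\sigma_{st}},
\qquad
r_u=1+|\{w\in V : b_w>b_u\}|,
$$

where $0/0$ is read as $0$.

Fix a target node $v$. The set of *candidate arcs* is $C=\{(u,v) : u\neq v\}\setminus E$. For $S\subseteq C$, let $G(S)=(V,E\cup S)$. An argument $S$, as in $b_u(S)$, means that the quantity is evaluated in $G(S)$. The two problems differ only in their objectives.

| | MBI and MRI |
|---|---|
| **Given:** | A directed graph $G$, a node $v$, and a budget $k\ge1$ |
| **Solution:** | A set $S\subseteq C$ of at most $k$ arcs |
| **Objective (MBI):** | Maximize $b_v(S)$ |
| **Objective (MRI):** | Maximize $\rho_v(S)=r_v-r_v(S)$ |

An *$\alpha$-approximation algorithm* runs in polynomial time and returns a solution whose value is at least $\alpha$ times the optimum. Reversing all arcs preserves betweenness, so the results below also hold when $v$ adds outgoing arcs instead of incoming ones.

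## 4 Hardness of approximation

Let $X$ be a finite set, let $\mathcal F$ be a family of nonempty subsets of $X$, and let $1\le k\le|\mathcal F|$. We use two classical facts.

- *Set cover* [8]. It is $NP$-hard to decide whether $k$ members of $\mathcal F$ cover $X$.
- *Maximum coverage* [5]. Unless $P=NP$, the problem of choosing at most $k$ members of $\mathcal F$ with the largest union has no $\alpha$-approximation algorithm for any constant $\alpha>1-\frac1e$.

For an integer $N\ge0$, define a directed acyclic graph $G_N$ as follows. Its nodes are the elements of $X$, the members of $\mathcal F$, the target $v$, a rival $z$, and a set $W$ of $N$ further nodes. Its arcs are $(x,A)$ for $x\in A\in\mathcal F$, the arc $(v,z)$, and $(z,w)$ for $w\in W$:

$$
X\longrightarrow \mathcal F\;\dashrightarrow\; v\longrightarrow z\longrightarrow W .
$$

The dashed arrow shows the intended new arcs, but a solution may contain any candidate arcs. For a solution $S$, let $\mathcal F(S)=\{A\in\mathcal F:(A,v)\in S\}$, and let $c(S)$ be the number of elements covered by $\mathcal F(S)$.

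**Lemma 4.1.** *Every solution $S$ for $(G_N,v,k)$ satisfies*

$$
b_v(S)-b_z(S)\le c(S)+|S|-N,
$$

*with equality if all arcs of $S$ start in $\mathcal F$.*

*Proof.* Let $R$ be the set of nodes other than $v$ and $z$ that can reach $v$ in $G_N(S)$.

In this graph, $(v,z)$ is the only arc leaving $v$ and the only arc entering $z$. So a path with both endpoints outside $\{v,z\}$ contains both of these nodes or neither, and the terms for such endpoints cancel in $b_v(S)-b_z(S)$. The only other paths with $v$ as an inner node run from $R$ to $z$, and they contribute $|R|$ to $b_v(S)$. The only other paths with $z$ as an inner node run from $v$ to $W$, and they contribute $N$ to $b_z(S)$. Hence

$$
b_v(S)-b_z(S)=|R|-N .
$$

A path to $v$ consists of a path of $G_N$ followed by one arc of $S$. Each node of $R$ is therefore the tail of an arc of $S$ or an element covered by $\mathcal F(S)$, which gives $|R|\le |S|+c(S)$. If all tails are in $\mathcal F$, then the tails and the covered elements are disjoint subsets of $R$, and equality holds. ∎

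The two hardness results correspond to two choices of $N$.

**Theorem 4.2.** *Unless $P=NP$, MBI has no $\alpha$-approximation algorithm for any constant $\alpha>1-\frac1e$.*

*Proof.* Suppose that it has one, and fix a positive integer $q$ with $\alpha-\frac1q>1-\frac1e$. Given an instance of maximum coverage, replace each element by $qk$ copies that belong to the same sets. This preserves approximation ratios and ensures that the optimal coverage $c^*$ is at least $qk$.

Run the algorithm on $(G_0,v,k)$. Here $b_z(S)=0$ for every solution $S$, because the only neighbor of $z$ is $v$. By the equality case of Lemma 4.1, the optimum of MBI is at least $c^*$. By the inequality, the returned solution $S$ satisfies

$$
c(S)\ \ge\ b_v(S)-k\ \ge\ \alpha c^*-k\ \ge\ \Bigl(\alpha-\frac1q\Bigr)c^* .
$$

Thus $\mathcal F(S)$ approximates maximum coverage within a constant greater than $1-\frac1e$, and $P=NP$. ∎

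**Theorem 4.3.** *It is $NP$-hard to decide whether a node ranked second can be ranked first after receiving at most $k$ new arcs. Hence, unless $P=NP$, MRI has no $\alpha$-approximation algorithm for any $\alpha>0$, even if $\alpha$ may depend on the input.*

*Proof.* Given an instance of set cover, take $N=|X|+k$. In $G_N$ only $z$ has positive betweenness, so $r_v=2$. We claim that some solution gives $r_v(S)=1$ if and only if $k$ sets cover $X$.

If $r_v(S)=1$, then Lemma 4.1 gives

$$
0\le b_v(S)-b_z(S)\le c(S)-|X|,
$$

so $\mathcal F(S)$ is a cover by at most $k$ sets.

Conversely, let $S$ join the $k$ sets of a cover to $v$. Lemma 4.1 gives $b_z(S)=b_v(S)$. Each of the $N$ nodes of $X\cup\mathcal F(S)$ reaches each of the $N+1$ nodes of $\{z\}\cup W$, and only through $v$, so $b_v(S)\ge N(N+1)$. A path with an inner node $A\in\mathcal F$ starts in $X$ and ends in $\{v,z\}\cup W$, so

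$$
b_A(S)\le |X|(N+2)\le (N-1)(N+2)<N(N+1).
$$

The nodes of $X$ are sources and those of $W$ are sinks, so their betweenness is $0$. Therefore $r_v(S)=1$, which proves the claim.

Since $\rho_v(S)>0$ exactly when $r_v(S)=1$, an approximation algorithm returns a solution of positive value exactly when a cover exists. ∎

## 5 Greedy approximation algorithm for MBI

We analyze the same algorithm as [1]. We may assume that $k\le|C|$.

> **Algorithm Greedy.** Start with $S=\emptyset$. Repeat $k$ times: add to $S$ an arc $a\in C\setminus S$ that maximizes $b_v(S\cup\{a\})$. Return $S$.

It makes at most $k|V|$ evaluations of betweenness, each of which takes polynomial time [2].

For a function $f$ on the subsets of $C$, the *gain* of an arc $a$ at $S$ is $f(S\cup\{a\})-f(S)$. The function is *monotone* if all gains are nonnegative, and *submodular* if the gain of an arc never increases as $S$ grows. Both properties are preserved by sums and expectations.

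The basic example is the function $h_D$, for $D\subseteq C$, that equals $1$ if $S\cap D\ne\emptyset$ and $0$ otherwise. The gain of $a$ is $1$ if $a\in D$ and $S\cap D=\emptyset$, and is $0$ otherwise, so $h_D$ has both properties.

**Theorem 5.1.** *For every directed graph $G$ and node $v$, the function $S\mapsto b_v(S)$ is a constant plus a nonnegative combination of the functions $h_D$. In particular, it is monotone and submodular.*

*Proof.* Fix distinct nodes $s,t\ne v$. List all paths from $s$ to $t$ in $G(C)$ by nondecreasing length, putting the paths of each length in uniformly random order. For $S\subseteq C$, let $f(S)=1$ if the first listed path that lies in $G(S)$ exists and contains $v$, and let $f(S)=0$ otherwise. By symmetry, that first path is uniformly distributed over the shortest paths from $s$ to $t$ in $G(S)$. Hence

$$
\mathbb E[f(S)]=\frac{\sigma_{stv}(S)}{\sigma_{st}(S)} .
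$$

Now fix the list. Let $L$ be the part that precedes the first path avoiding $v$, or the whole list if no path avoids $v$. A path avoiding $v$ uses no candidate arc, so it lies in every $G(S)$. Therefore $f(S)=1$ if and only if some path of $L$ lies in $G(S)$.

A path enters $v$ at most once, so it uses at most one candidate arc. If some path of $L$ uses none, then $f$ is constantly $1$. Otherwise $f=h_D$, where $D$ is the set of candidate arcs used by the paths of $L$. Taking the expectation and summing over $s$ and $t$ proves the theorem. ∎

The proof applies unchanged when the arcs of $E\cup C$ have arbitrary fixed positive lengths. The approximation guarantee now follows by the standard argument of Nemhauser, Wolsey, and Fisher [12], which we include for completeness.

**Corollary 5.2.** *Greedy is a $(1-\frac1e)$-approximation algorithm for MBI. Unless $P=NP$, no polynomial-time algorithm achieves a larger constant.*

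*Proof.* Let $S^*$ be an optimal solution, and let $S$ be the set held by Greedy before some iteration. By Theorem 5.1,

$$
b_v(S^*)-b_v(S)\ \le\ b_v(S\cup S^*)-b_v(S)\ \le\sum_{a\in S^*\setminus S}\bigl(b_v(S\cup\{a\})-b_v(S)\bigr).
$$

The sum has at most $k$ terms, so the chosen arc gains at least $\frac1k$ of the deficit $b_v(S^*)-b_v(S)$. The initial deficit is at most $b_v(S^*)$. After $k$ iterations it is therefore at most $(1-\frac1k)^k\,b_v(S^*)\le b_v(S^*)/e$. The second statement is Theorem 4.2. ∎

## 6 Conclusions

The approximability results of [1] rest on two observations. If an arc is the only way out of its tail and the only way into its head, then comparing the betweenness of its endpoints reduces to counting reachable nodes. If ties between paths are broken before any arc is chosen, then improving betweenness is a coverage problem. The first observation gives both hardness results, already on directed acyclic graphs, and the second gives the greedy guarantee. Together they show that the approximation threshold of MBI is exactly $1-\frac1e$, unless $P=NP$.

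The proof of Theorem 5.1 also shows where direction matters. In an undirected graph a path can use two new edges at $v$, and submodularity is known to fail there (see [1, 4]).
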